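\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\tS}{\tilde S}

\begin{document}

\title[A short proof of the theorem on Lee classes]{A short proof of the Apostolov--Dloussky theorem on the Lee classes of complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Apostolov and Dloussky: on a compact complex surface with $b_1=1$, the Lee classes of the taming locally conformally symplectic forms make up a non-empty open set, except on the blow-ups of Inoue--Bombieri surfaces, where there is exactly one such class. The proof does not go through the list of minimal models. It assumes neither the existence of a taming form nor Brunella's characterization of Inoue--Bombieri surfaces. Both are reproved, the latter by letting the automorphisms of the field $\C$ act on the periods of a holomorphic $1$-form.
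\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the following result of Apostolov and Dloussky.

\begin{thm}\cite[Thm.~1.3]{AD2}\label{thm:A}
Let $S$ be a compact complex surface with $b_1(S)=1$. If the minimal model of $S$ is an Inoue--Bombieri surface, then the set $\cT(S)$ of Lee classes is a single point. In all other cases, $\cT(S)$ is a non-empty open subset of $H^1_{dR}(S,\R)$.
\end{thm}

Here $\cT(S)$ consists of the classes of those closed $1$-forms $\alpha$ for which some real $2$-form $\omega$ satisfies
$$d\omega=\alpha\wedge\omega,\qquad \omega^{1,1}>0.$$
One says that $\omega$ is a \emph{locally conformally symplectic} form \emph{taming} the complex structure, with \emph{Lee form} $\alpha$.

\smallskip
The proof in \cite{AD2} has three stages. First, $\cT(S)\ne\emptyset$ is the main theorem of \cite{AD1}. Second, a power series argument modelled on \cite{Goto} shows that openness can fail only where a twisted de Rham group is non-zero. This group is examined for each type of minimal model, using the classification of surfaces with $b_2=0$ \cite{Bog,Tel}, the Vaisman metrics of \cite{Bel,GO}, a vanishing theorem for such metrics and a blow-up formula. The outcome is a positive automorphic pluriharmonic function on a cyclic cover. Third, the surface is identified by a theorem of Brunella \cite{Bru}, conjectured by Chiose and Toma \cite{CT}. Its proof uses the conformal type of the leaves of a foliation, the Milnor fibres of its singularities and the uniformisation of foliations.

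For surfaces of class VII, the later paper \cite{AD3} shows that $\cT(S)$ is connected, taking openness from \cite{AD2}. It also describes $\cT(S)$ on the known surfaces of this class. The recently announced proof of the global spherical shell conjecture \cite{OAI,Li} therefore offers another, much longer, route in class VII. We make no use of it.

\smallskip
Our proof rests on three observations.
\begin{enumerate}
\item The classes carrying a twisted pluriclosed metric are the non-trivial zeros of a principal eigenvalue. If the eigenfunction $u$ is not pluriharmonic, adding $\pm\varepsilon\,dd^cu/u$ to the metric gives this eigenvalue either sign. Openness then follows from the intermediate value theorem.
\item These classes differ from $\cT(S)$ by a closed discrete set. Removing such a set affects neither openness nor non-emptiness, so we never have to determine it. This disposes of the case analysis.
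\item If a positive automorphic pluriharmonic function $h$ exists, then Galois conjugation of the periods of $\partial h$ produces a twisted holomorphic $2$-form. This forces $b_2=0$ on the minimal model, and replaces Brunella's study of the foliation.
\end{enumerate}
Apart from textbook facts on surfaces, coherent cohomology and elliptic operators, we quote only Inoue's original paper \cite{Ino}. It serves, as in \cite{Bru}, to name the surface once we have shown that it has $b_2=0$ and no curves. The Kodaira dimension plays no role, so the properly elliptic surfaces with $b_1=1$ are covered too.

Several ingredients are borrowed, although we include their proofs. The use of the principal eigenvalue as a function of the class and the metric, the existence of a non-trivial zero, the passage from pluriclosed to taming forms and the inequality $K_S\cdot D\ge0$ below are all in \cite{AD1}. The dichotomy according to the existence of $h$, and the computation showing that $h$ allows at most one Lee class, are from \cite{AD2}. The exact semi-positive form attached to $h$ appears in \cite{CT}. The plan of reaching Inoue's theorem through $K_S^2=0$ is Brunella's. Automorphisms of $\C$ were applied to flat bundles on surfaces with $b_2=0$ by Bogomolov \cite{Bog}, see also \cite{BBK}; here they are used to prove that $b_2=0$.

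\section{Preliminaries}

Throughout, $S$ is a compact connected complex surface with $b_1(S)=1$, curves are compact, and $d^c=i(\bar\partial-\partial)$. A \emph{metric} is a positive $(1,1)$-form $F$ on $S$. If a real $(1,1)$-form $\eta$ satisfies $\eta\wedge F=0$, its two eigenvalues with respect to $F$ are opposite. Hence
\begin{equation}\label{primitive}
\eta\wedge F=0\ \Longrightarrow\ \eta^2\le0,\ \text{with equality only where }\eta=0.
\end{equation}

Let $\tS\to S$ be the infinite cyclic cover with group $H_1(S,\Z)/{\rm torsion}$, and $\gamma$ a generator of this group. There is a smooth function $\phi:\tS\to\R$ with $\phi\circ\gamma=\phi+1$, unique up to adding a function on $S$. It is proper, and $[d\phi]$ spans $H^1_{dR}(S,\R)$. We identify $t[d\phi]$ with $t\in\R$.

A function or form $\psi$ on $\tS$ is \emph{automorphic of weight} $\nu\in\C^*$ if $\gamma^*\psi=\nu\psi$. Such forms are the forms on $S$ with values in a flat, topologically trivial line bundle $\cL_\nu$. The product of two forms of inverse weights is a form on $S$, so we can integrate by parts as usual. As $d\omega=t\,d\phi\wedge\omega$ means $d(e^{-t\phi}\omega)=0$, we have
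$$\cT(S)=\{t:\ \tS\text{ has a closed real $2$-form $\omega$ of weight $e^{-t}$ with }\omega^{1,1}>0\}.$$
We shall compare this set with
$$\cP(S):=\{t\neq0:\ \tS\text{ has a $dd^c$-closed positive $(1,1)$-form of weight }e^{-t}\}.$$

We use the following standard consequence of the Krein--Rutman theorem (see e.g.\ \cite[App.~A]{AD1}): \emph{on a closed connected manifold, a scalar second order linear elliptic operator with smooth real coefficients has a smooth positive eigenfunction.}

\begin{lem}\label{l:eigen}
For each $t\in\R$ and each metric $F$, there are a unique real number $\mu=\mu(t,F)$ and positive functions $u,v$, of weights $e^t,e^{-t}$, such that
\begin{equation}\label{eigen}
dd^cu\wedge F=\mu\,uF^2,\qquad dd^c(vF)=\mu\,vF^2.
\end{equation}
Every positive function $w$ of weight $e^t$ satisfies
\begin{equation}\label{test}
\int_S v\,dd^cw\wedge F=\mu\int_S vwF^2.
\end{equation}
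The function $\mu$ is continuous in $(t,F)$, and $t\ne0$ belongs to $\cP(S)$ if and only if $\mu(t,F)=0$ for some $F$.
\end{lem}

\begin{proof}
After conjugation by $e^{\pm t\phi}$, the operators $u\mapsto (dd^cu\wedge F)/F^2$ and $v\mapsto dd^c(vF)/F^2$ become elliptic operators on $S$. So they have positive eigenfunctions $u$ and $v$. Integration by parts gives \eqref{test}, with $\mu$ the eigenvalue of $v$. Taking $w=u$ shows that all positive eigenfunctions of the two operators have the same eigenvalue.

By \eqref{test}, $\mu$ lies between the minimum and the maximum of the function $(dd^cw\wedge F)/(wF^2)$ on $S$. Apply this at $(t',F')$ with $w=e^{(t'-t)\phi}u$. As $(t',F')\to(t,F)$, that function tends uniformly to $\mu(t,F)$, which proves continuity.

If $\mu(t,F)=0$, then $vF$ is $dd^c$-closed. Conversely, if $G>0$ is $dd^c$-closed of weight $e^{-t}$, then $F=e^{t\phi}G$ and $v=e^{-t\phi}$ give $\mu(t,F)=0$.
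\end{proof}

Taking $w=1$ gives $\mu(0,F)=0$. Thus $S$ has a $dd^c$-closed metric, which is Gauduchon's theorem.

\section{Surfaces with first Betti number one}

We need the following classical facts, see \cite[IV.2, IV.6, IV.8, VI.5]{BHPV}. Let $K_S$ be the canonical bundle and $p_g=h^0(K_S)$.
\begin{enumerate}
\item[(F1)] We have $h^{1,0}(S)=0$, $H^1(S,\C)\cong H^1(S,\cO)$ and $b^+(S)=2p_g$. In particular $\chi(\cO_S)=p_g$, and every topologically trivial holomorphic line bundle is one of the $\cL_\nu$.
\item[(F2)] As $S$ is not projective, every divisor $D$ has $D^2\le0$. Moreover, either $S$ maps holomorphically, with connected fibres, onto a smooth curve, or $S$ has only finitely many irreducible curves.
\end{enumerate}
By (F1), an automorphic holomorphic function $f$ without zeros is constant, since $df/f$ is a holomorphic $1$-form on $S$. Riemann--Roch and Serre duality give
\begin{equation}\label{RR}
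h^1(\cL_\nu)=h^0(\cL_\nu)+h^2(\cL_\nu)-p_g,\qquad h^2(\cL_\nu)=h^0(K_S\otimes\cL_{1/\nu}).
\end{equation}

The \emph{Inoue--Bombieri surfaces} $S_M$, $S^+$, $S^-$ have no curves. They are quotients of $\mathbb H\times\C$, with $\mathbb H$ the upper half-plane, by groups of transformations of the form
\begin{equation}\label{affine}
(z_1,z_2)\mapsto(az_1+b,\ cz_2+c'z_1+c''),\qquad a>0,\quad b\in\R,\quad |c|=a^{-r},
\end{equation}
where $r=\frac12$ for $S_M$ and $r=0$ for $S^\pm$; see \cite{Ino} or \cite[\S2]{KT}.

\begin{thm}\cite[p.~280]{Ino}\label{thm:inoue}
A compact complex surface with $b_1=1$ and $b_2=0$, which has no curves and carries a non-zero holomorphic $1$-form with values in some line bundle, is an Inoue--Bombieri surface.
\end{thm}

The next lemma is well known, compare \cite{Gau,AD1}.

\begin{lem}\label{l:degree}
If $F$ is a $dd^c$-closed metric, then $\phi$ can be chosen so that $dd^c\phi\wedge F=cF^2$ with a constant $c\neq0$.
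\end{lem}

\begin{proof}
On functions on $S$, the operator $f\mapsto dd^cf\wedge F$ has index zero, and its kernel consists of the constants by the maximum principle. Its image lies in the space of $4$-forms of integral zero, and hence equals it. So we can arrange that $dd^c\phi\wedge F=cF^2$ with $c$ constant. The form $\eta=d(d^c\phi)$ is exact on $S$, so $\int_S\eta^2=0$. If $c=0$, then \eqref{primitive} gives $\eta=0$. Then $\partial\phi$ is a non-zero holomorphic $1$-form on $S$, contrary to (F1).
\end{proof}

\begin{lem}\label{l:discrete}
The set $E=\{t\in\R: H^1(S,\cL_{e^t})\ne0\}$ is closed and discrete.
\end{lem}

\begin{proof}
The bundles $\cL_\nu$ form a holomorphic family over $\C^*$. By Grauert's semicontinuity theorem \cite[10.5]{GR}, the sets $\{\nu:h^2(\cL_\nu)>p_g\}$ and $\{\nu:h^0(\cL_\nu)>0\}$ are analytic in $\C^*$. The first does not contain $1$. The second cannot contain both $2$ and $\frac12$: the product of the two sections would be a non-zero constant, giving a holomorphic function of weight $2$ without zeros. Both sets are therefore closed and discrete. Outside their union, $h^1(\cL_\nu)=0$ by \eqref{RR}.
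\end{proof}

\section{The set of Lee classes}

\subsection{A criterion for $\cT(S)$ to be open}
Consider the condition
\begin{enumerate}
\item[(H)] $\tS$ carries a positive pluriharmonic function $h$ of some weight $\lambda\ne1$.
\end{enumerate}

\begin{thm}\label{thm:dichotomy}
If {\rm (H)} fails, then $\cT(S)$ is non-empty and open. If {\rm (H)} holds, then $\cT(S)\subset\{\log\lambda\}$, with equality if $H^1(S,\cL_\lambda)=0$.
\end{thm}

We start by comparing $\cT(S)$ and $\cP(S)$, following \cite[\S2]{AD1}.

\begin{lem}\label{l:compare}
$\cP(S)\setminus E\subset\cT(S)\subset\cP(S)$.
\end{lem}

\begin{proof}
Write a real $2$-form of weight $e^{-t}$ as $\omega=G+\beta+\bar\beta$, with $G$ of type $(1,1)$ and $\beta$ of type $(2,0)$. Then $d\omega=0$ is equivalent to
\begin{equation}\label{closed}
\partial G+\bar\partial\beta=0.
\end{equation}
If \eqref{closed} holds with $G>0$, then $dd^cG=0$. Moreover $t\ne0$, since otherwise $\int_Sdd^c\phi\wedge G=\int_Sdd^c\phi\wedge\omega=0$ would contradict Lemma~\ref{l:degree}. So $\cT(S)\subset\cP(S)$.

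Conversely, if $dd^cG=0$, then $\partial G$ defines a Dolbeault class in $H^{2,1}(S,\cL_{e^{-t}})\cong H^1(S,\cL_{e^t})^*$. For $t\notin E$ this space is zero, so \eqref{closed} can be solved for $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
\emph{Step 1: $\cP(S)$ is not empty.} Take $F$, $\phi$ and $c$ as in Lemma~\ref{l:degree}. For $w=e^{t\phi}$,
$$dd^cw\wedge F=w\,(ctF^2+t^2d\phi\wedge d^c\phi\wedge F).$$
By \eqref{test}, $\mu(t,F)<0$ when $ct<0$ and $|t|$ is small. For any $t\neq0$, write the eigenfunction in \eqref{eigen} as $u=e^{t\psi}$, so that $\psi-\phi$ is a function on $S$. Dividing \eqref{eigen} by $u$, integrating and using $dd^cF=0$, we get
$$\mu(t,F)\int_SF^2=ct\int_SF^2+t^2\int_Sd\psi\wedge d^c\psi\wedge F.$$
The last integral is $\|d\psi\|^2_{L^2}$. It is at least the squared norm of the harmonic representative of $[d\phi]$, which is positive and independent of $t$. So $\mu(t,F)>0$ for large $|t|$, and $\mu(\cdot,F)$ has a zero on the half-line $ct<0$.

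\smallskip
\emph{Step 2: the case when {\rm (H)} fails.} Let $t_0\in\cP(S)$. Choose $F$ with $\mu(t_0,F)=0$, and let $u$ be as in \eqref{eigen}. Then $\eta=dd^cu/u$ is a real $(1,1)$-form on $S$ with $\eta\wedge F=0$, and $\eta\not\equiv0$ because (H) fails. Choose $\varepsilon>0$ such that $F_s=F+s\eta$ is positive for $|s|\le\varepsilon$. Since
$$dd^cu\wedge F_s=s\,u\,\eta^2,$$
it follows from \eqref{primitive} and \eqref{test} that
$$\mu(t_0,F_\varepsilon)<0<\mu(t_0,F_{-\varepsilon}).$$
These inequalities persist for $t$ near $t_0$. For each such $t$ there is thus an $s$ with $\mu(t,F_s)=0$. Hence $\cP(S)$ is open.

By Lemma~\ref{l:compare}, $\cT(S)$ is obtained from the non-empty open set $\cP(S)$ by removing a subset of $E$. Any such subset is closed and discrete by Lemma~\ref{l:discrete}. So $\cT(S)$ is non-empty and open.

\smallskip
\emph{Step 3: the case when {\rm (H)} holds.} For $t=s\log\lambda$, apply \eqref{test} to $w=h^s$. As $dd^ch^s=s(s-1)h^{s-2}dh\wedge d^ch$, the number $\mu(t,F)$ vanishes exactly for $s=0$ and $s=1$, whatever $F$ is. So $\cP(S)=\{\log\lambda\}$, and Lemma~\ref{l:compare} concludes the proof.
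\end{proof}

\subsection{A characterization of Inoue--Bombieri surfaces}
We now give a new proof of Brunella's theorem, in the following form.

\begin{thm}\cite{Bru}\label{thm:brunella}
If {\rm (H)} holds, then the minimal model of $S$ is an Inoue--Bombieri surface.
\end{thm}

We assume (H) throughout this subsection. The function $\log h-(\log\lambda)\phi$ descends to $S$. Hence $\log h:\tS\to\R$ is proper and surjective, and $d\log h$ is a closed, non-exact $1$-form on $S$.

\begin{lem}\label{l:constant}
\begin{enumerate}
\item[\rm (a)] A holomorphic function on an open subset of $\tS$ has no non-empty compact fibre.
\item[\rm (b)] Every automorphic meromorphic function on $\tS$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
The form $d\log h\wedge d^c\log h=-d(d^c\log h)$ is semi-positive and exact on $S$. By Stokes' theorem it restricts to zero on every curve. So the map
$$\ell=\log h:S\to\R/(\log\lambda)\Z$$
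is constant on every connected curve. Suppose that $S$ maps with connected fibres onto a smooth curve $B$. Then $\ell$ factors continuously through $B$, and $B\cong\mathbb P^1$ because $h^{1,0}(S)=0$. So $\ell$ lifts to $\R$, although $d\log h$ is not exact. Thus, by (F2), $S$ has finitely many irreducible curves, and $\tS$ has at most countably many.

(a) Let $f$ be holomorphic on $U\subset\tS$, with $Z=f^{-1}(c)$ compact and non-empty. As $\tS$ is connected and non-compact, $Z$ contains no component of $U$, so $f$ is an open map near $Z$. Choose an open set $V$ with $Z\subset V\Subset U$. Every $c'$ close to $c$ lies in $f(V)$ but not in $f(\partial V)$. The sets $f^{-1}(c')\cap V$ are then uncountably many disjoint compact curves, a contradiction.

(b) Let $m\not\equiv0$ be a meromorphic section of $\cL_\nu$, with divisors of zeros and poles $D_0$ and $D_\infty$ on $S$. They are homologous, so $D_0\cdot D_\infty=D_0^2\le0$ by (F2). Having no common component, they are disjoint. Thus $m$ is holomorphic near its zero set in $\tS$. On a connected component of this set $h$ is constant, so the component is compact. This is excluded by (a). Hence $m$ has no zeros, and likewise no poles, so it is constant by (F1).
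\end{proof}

By (b), $h^0(\cL_\nu)=0$ for $\nu\ne1$. Also by (b), the quotient of two non-zero automorphic holomorphic $2$-forms is constant, so $h^2(\cL_\nu)\neq0$ for at most one $\nu$. For a general $\nu$, formula \eqref{RR} thus reads $h^1(\cL_\nu)=-p_g$. We conclude that
\begin{equation}\label{RR2}
p_g=0,\qquad h^1(\cL_\nu)=h^0(K_S\otimes\cL_{1/\nu})\quad\text{for all }\nu\ne1.
\end{equation}

The following is the main step.

\begin{prop}\label{p:two-form}
There is a non-zero automorphic holomorphic $2$-form on $\tS$.
\end{prop}

\begin{proof}
Suppose not. By \eqref{RR2}, $H^1(S,\cL_\nu)=0$ for all $\nu\ne1$. The holomorphic $1$-form $\partial h$ is closed, and its class $\xi\in H^1(\tS,\C)$ satisfies $\gamma^*\xi=\lambda\xi$.

\smallskip
\emph{Step 1: if $\zeta\in H^1(\tS,\C)$ and $\gamma^*\zeta=\nu\zeta$ with $\nu\ne0,1$, then $\zeta\in\C\xi$.} Represent $\zeta$ by a closed form $\theta$, so that $\gamma^*\theta-\nu\theta=dg$ for a smooth function $g$. Write $g=g_++g_-$, where $g_+$ vanishes on $\{\phi<-1\}$ and $g_-$ on $\{\phi>1\}$. The sums in
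$$k=\sum_{n\ge1}\nu^{n-1}g_+\circ\gamma^{-n}-\sum_{n\le0}\nu^{n-1}g_-\circ\gamma^{-n}$$
are locally finite, and $\gamma^*k-\nu k=g$. Replacing $\theta$ by $\theta-dk$, we may assume that $\theta$ has weight $\nu$.

As $H^1(S,\cL_\nu)=0$, we have $\theta^{0,1}=\bar\partial f$ with $f$ of weight $\nu$. Replacing $\theta$ by $\theta-df$, we may also assume that $\theta$ is of type $(1,0)$; being closed, it is then holomorphic. Now $\theta\wedge\partial h$ is an automorphic holomorphic $2$-form, so it vanishes. Hence $\theta=m\,\partial h$, where $m$ is meromorphic of weight $\nu/\lambda$. By Lemma~\ref{l:constant}(b), $m$ is constant.

\smallskip
\emph{Step 2: the ratio of any two non-zero periods of $\partial h$ is rational.} View $\xi$ as a homomorphism $H_1(\tS,\Z)\to\C$, and let $\sigma$ be any automorphism of the field $\C$. Then $\sigma\circ\xi$ is another such homomorphism, and
$$\gamma^*(\sigma\circ\xi)=\sigma(\lambda)\,(\sigma\circ\xi),\qquad\sigma(\lambda)\ne0,1.$$
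By Step 1, $\sigma\circ\xi$ is a multiple of $\xi$. So the ratio of two non-zero periods is fixed by every $\sigma$, and the fixed field of ${\rm Aut}(\C)$ is $\mathbb Q$.

\smallskip
\emph{Step 3: a compact fibre.} Let $U\Subset\tS$ be a connected open neighbourhood of the compact set $M=\{h=1\}$. As $U$ lies in a finite subcomplex of a triangulation of $\tS$, the periods of $\partial h$ over loops in $U$ form a finitely generated group. This group is cyclic or zero by Step 2, and it lies in $i\R$ because $2\,{\rm Re}\,\partial h=dh$. So there is a real $N>0$ such that the periods of $2N\partial h$ on $U$ lie in $2\pi i\Z$. Fix $x_0\in M$. Then
$$f(x)=\exp\Big(2N\int_{x_0}^x\partial h\Big)$$
is a well-defined holomorphic function on $U$, with $|f|=e^{N(h-1)}$. The fibre $f^{-1}(1)$ contains $x_0$ and is a closed subset of $M$, hence compact. This contradicts Lemma~\ref{l:constant}(a).
\end{proof}

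\begin{proof}[Proof of Theorem~\ref{thm:brunella}]
A positive pluriharmonic function on a punctured ball of $\C^2$ is the real part of a holomorphic function. It therefore extends to the ball by Hartogs' theorem, and stays positive by the minimum principle. So (H) passes to blow-downs, and we may assume that $S$ is minimal.

As $p_g=0$, the intersection form on $H^2(S,\R)$ is negative definite by (F1), and Noether's formula gives $K_S^2=-b_2(S)$. An irreducible curve $C$ with $K_S\cdot C<0$ would have a non-zero class, hence $C^2<0$, and would be a $(-1)$-curve by adjunction. So $K_S\cdot C\ge0$ for all curves $C$. The $2$-form of Proposition~\ref{p:two-form} is a section of some $K_S\otimes\cL_\nu$, and its divisor $D\ge0$ represents $c_1(K_S)$. Therefore
$$-b_2(S)=K_S^2=K_S\cdot D\ge0,$$
that is, $b_2(S)=0$.

If $S$ contained a curve $C$, then $\cO(nC)$ would be topologically trivial for some $n\ge1$. By (F1), this would give a non-constant automorphic holomorphic function, contrary to Lemma~\ref{l:constant}(b). So $S$ has no curves. Finally, $\partial h$ is a non-zero holomorphic $1$-form with values in $\cL_\lambda$, and Theorem~\ref{thm:inoue} applies.
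\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
If the minimal model $S_0$ of $S$ is not an Inoue--Bombieri surface, then (H) fails by Theorem~\ref{thm:brunella}. So $\cT(S)$ is non-empty and open by Theorem~\ref{thm:dichotomy}.

Suppose that $S_0$ is an Inoue--Bombieri surface. The transformation \eqref{affine} multiplies $y={\rm Im}\,z_1$ by $a$. The character $a$ is positive, so it factors through $H_1(S_0,\Z)/{\rm torsion}$. Hence $y$ defines a positive automorphic pluriharmonic function on $\tS$, whose weight $\lambda$ differs from $1$ by the maximum principle. Thus (H) holds. By Theorem~\ref{thm:dichotomy} and \eqref{RR2}, it remains to show that $H^0(S,K_S\otimes\cL_{1/\lambda})=0$.

A non-zero section would descend to $S_0$ by Hartogs' theorem, and would have no zeros there, as $S_0$ has no curves. Write its lift to $\mathbb H\times\C$ as $f\,dz_1\wedge dz_2$. The form $yf\,dz_1\wedge dz_2$ is invariant under the deck transformations \eqref{affine}, which multiply $dz_1\wedge dz_2$ by $ac$, of modulus $a^{1-r}$. So
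$$(2-r)\log y+\log|f|$$
descends to a smooth function on $S_0$ and attains a minimum. But its Laplacian in the variable $z_1$ is $-(2-r)/y^2<0$, a contradiction. Hence $\cT(S)=\{\log\lambda\}$. \hfill$\Box$

\end{document}
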